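\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Quasi-morphisms and actions on $\ell^1$]{Quasi-morphisms and actions of acylindrically hyperbolic groups on $\ell^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dru\c{t}u and Mackay that every acylindrically hyperbolic group has affine uniformly $(2+\epsilon)$-Lipschitz actions with unbounded orbits on $\ell^1$ and on $L^1$. The action is given by one formula in terms of a real-valued quasi-morphism, which we build directly from the definition of acylindricity. The only results quoted in the proof are the Morse lemma and the ping-pong lemma.
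\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Affine isometric actions on $L^1$ spaces detect Kazhdan's Property (T): the countable groups with this property are those for which all such actions fix a point \cite{BGM}. This rigidity can disappear once the action is only asked to be \emph{uniformly $L$-Lipschitz}, meaning that every group element acts by an $L$-Lipschitz map. Dru\c{t}u and Mackay \cite{DM} showed that it disappears for all acylindrically hyperbolic groups, many of which have Property (T), as soon as $L>2$. The purpose of this paper is to give an elementary proof of their theorem.

\subsection{Unbounded orbits}

An isometric action of a group $G$ on a metric space $(X,d)$ is \emph{acylindrical} if for every $r\geq 0$ there are $R,N$ such that, whenever $d(x,y)\geq R$, at most $N$ elements of $G$ move both $x$ and $y$ by at most $r$. An action on a geodesic Gromov hyperbolic space is \emph{non-elementary} if its limit set has more than two points. A group with an action of both kinds at once is \emph{acylindrically hyperbolic} \cite{Osin}. As in \cite{DM}, all groups are countable.

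\begin{theorem}[Dru\c{t}u--Mackay {\cite[Theorem 1.2]{DM}}]\label{thm:main}
Let $G$ be an acylindrically hyperbolic group and let $\epsilon>0$. Then $G$ has affine uniformly $(2+\epsilon)$-Lipschitz actions with unbounded orbits on $\ell^1$ and on $L^1=L^1([0,1])$.
\end{theorem}

The original proof starts from a hyperbolically embedded subgroup $F_2\times K$ of $G$, with $K$ finite, supplied by Osin \cite{Osin} and Dahmani--Guirardel--Osin \cite{DGO}. An $\ell^1$-valued quasi-cocycle of Bestvina--Bromberg--Fujiwara \cite{BBF} is extended from this subgroup to $G$ by a theorem of Hull--Osin \cite{HO}, and is then turned into an action by means of a derivation.

Vergara \cite{Ver24} found a second proof, which does not estimate the Lipschitz constant. It starts from Balasubramanya's theorem \cite{Bal} that $G$ has a non-elementary action on a quasi-tree, and identifies the Lipschitz free space of the quasi-tree using results of Kerr \cite{Kerr} and Godard \cite{God}. More recently, Gartland--Vergara--Zheng \cite{GVZ} used free spaces to obtain proper actions on $\ell^1$ for all finitely generated groups with Property A. This does not cover Theorem~\ref{thm:main}, since acylindrically hyperbolic groups may contain expanders.

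Our proof retains the constant $2+\epsilon$, and uses neither hyperbolically embedded subgroups nor quasi-trees. It takes place in whichever hyperbolic space the definition provides.

\subsection{Proper orbits}

The formula that we use for the action also applies to Mineyev's bicombing \cite{Min}, with the following by-product.

\begin{corollary}\label{cor:hyp}
Let $G$ be a hyperbolic group and let $\epsilon>0$. Then $G$ has affine uniformly $(2+\epsilon)$-Lipschitz actions on $\ell^1$ and on $L^1$ whose orbit maps are quasi-isometric embeddings.
\end{corollary}

For residually finite $G$ this is \cite[Theorem 1.6]{DM}, and with an unspecified Lipschitz constant it is due to Gartland \cite{Gar}. Mineyev's bicombing was used earlier by Vergara \cite{Ver22} to construct actions on subspaces of $L^1$. We do not revisit the proper actions of mapping class groups obtained in \cite{DM,Ver24}.

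\subsection{Methods and remarks}

A function $\varphi:G\to\R$ is a \emph{quasi-morphism} if its \emph{defect}
\[
\Delta(\varphi)=\sup_{g,h\in G}|\varphi(gh)-\varphi(g)-\varphi(h)|
\]
is finite. We always require $\varphi(1)=0$.

The main simplification is that \emph{one unbounded real-valued quasi-morphism is enough} (Proposition~\ref{prop:action}). We let $G$ translate the functions of sum one in $\ell^1(G)$, and add a single coordinate which records the change in the average of $\varphi$. This is a scalar counterpart of the construction in \cite[\S 4]{DM}, from which we take the $\ell^1$ estimate and the change of coordinates responsible for the constant $2$. The gain is that vector-valued quasi-cocycles, and the theory needed to produce them, drop out.

That acylindrically hyperbolic groups have unbounded quasi-morphisms is a theorem of Bestvina--Fujiwara \cite{BF}, so Theorem~\ref{thm:main} follows at once from Proposition~\ref{prop:action}. We do not rely on this citation, and prove the existence in full. We make certain journeys in $X$ slightly cheaper in one direction, and compare the cost of going from a basepoint $o$ to $go$ with the cost of returning. Hyperbolicity makes the difference a quasi-morphism. Acylindricity shows that the return journey along a random word gets no discount.

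The ideas in this second part have a history. The quasi-morphisms are a form of the counting quasi-morphisms of Brooks \cite{Bro}, Epstein--Fujiwara \cite{EF} and Fujiwara \cite{Fuj}; for their description by an asymmetric distance, compare Calegari--Fujiwara \cite[Theorem 3.13]{CF}. The strategy of counting many pieces of a random element at once, with a uniform defect, is that of Calegari--Maher \cite{CM}. Related asymmetry results for random walks and acylindrical actions are due to Maher--Sisto \cite{MS}. As we need only one good element, we can draw it from a free semigroup, where a pigeonhole argument replaces the random walk estimates.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} recalls the hyperbolic geometry that we use. Section~\ref{sec:construction} turns quasi-morphisms into actions. In Section~\ref{sec:acyl} we find an unbounded quasi-morphism and deduce Theorem~\ref{thm:main}. Section~\ref{sec:proper}, which is not needed for that theorem, proves Corollary~\ref{cor:hyp}.

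\section{Preliminary remarks}\label{sec:prelim}

Let $G$ have a non-elementary isometric action on a geodesic hyperbolic space $X$, and fix $o\in X$. A \emph{$\lambda$-quasi-geodesic} is a map $c$ from a compact interval of $\R$ or $\Z$ to $X$ with
\[
|s-t|/\lambda-\lambda\leq d(c(s),c(t))\leq\lambda|s-t|+\lambda\quad\text{for all }s,t.
\]
We use three standard facts, none of which involves acylindricity.

\begin{itemize}
\item \emph{Thin triangles.} There is $\kappa$ such that for every geodesic triangle some point lies within $\kappa$ of all three sides.

\item \emph{Morse lemma} \cite[Theorem III.H.1.7]{BH}. Given $\lambda\geq1$ and $t\geq0$, there is $M(t)\geq t$ such that, if the corresponding endpoints of two $\lambda$-quasi-geodesics are at most $t$ apart, then every point of either one is within $M(t)$ of a point of the other.

\item \emph{Ping-pong lemma} (\cite[\S 8.2]{Gro}, see also \cite[\S 3]{CCMT}). There are $a,b\in G$ with the following property. Let $W$ be the set of finite words in the letters $a,b$ (without inverses), with the metric of the rooted binary tree. Then $W\to X$, $w\mapsto wo$, is a quasi-isometric embedding.
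\end{itemize}

Write $w_i$ for the prefix of length $i$ of a word $w\in W$. The sequences $(w_io)_i$ are quasi-geodesics with a constant independent of $w$. Hence, for $u,v\in W$, the point $uo$ is uniformly close to any geodesic $[o,uvo]$. After multiplying the metric by a small constant, which affects neither hyperbolicity nor acylindricity, we may therefore assume that
\begin{equation}\label{eq:additive}
d(o,uo)+d(uo,uvo)\leq d(o,uvo)+\tfrac12\quad\text{for all }u,v\in W.
\end{equation}

From now on we use this metric. We fix $\lambda\geq3$ such that all the sequences $(w_io)_i$ are $\lambda$-quasi-geodesics, and we fix the corresponding $\kappa$ and $M(\cdot)$. Since $W$ has bounded valence, for each $t$ there is also $B(t)<\infty$ such that any closed ball of radius $t$ in $X$ contains $wo$ for at most $B(t)$ words $w\in W$.

\section{Construction}\label{sec:construction}

\begin{proposition}\label{prop:action}
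Let $\varphi$ be a quasi-morphism on a countably infinite group $G$. Then $G$ has affine uniformly $(2+\Delta(\varphi))$-Lipschitz actions on $\ell^1$ and on $L^1$ such that $\|g\cdot0\|\geq|\varphi(g)|$ for all $g\in G$.
\end{proposition}

\begin{proof}
On the affine space $A=\{(\mu,t)\in\ell^1(G)\times\R:\sum_h\mu(h)=1\}$, put
\begin{equation}\label{eq:action}
g\cdot(\mu,t)=\Big(g\mu,\ t+\sum_{h\in G}\mu(h)\big(\varphi(gh)-\varphi(h)\big)\Big),
\end{equation}
where $(g\mu)(h)=\mu(g^{-1}h)$. The series converges because $|\varphi(gh)-\varphi(h)|\leq|\varphi(g)|+\Delta(\varphi)$. Applying a second element $g'$ adds $\sum_h\mu(h)(\varphi(g'gh)-\varphi(gh))$ to the last coordinate, so \eqref{eq:action} defines an affine action.

Forgetting the redundant coordinate $\mu(1)$ identifies $A$ with $\ell^1(G\setminus\{1\})\oplus_1\R\cong\ell^1$. The origin corresponds to $(\delta_1,0)$, and $g\cdot(\delta_1,0)=(\delta_g,\varphi(g))$. Thus $\|g\cdot0\|\geq|\varphi(g)|$.

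Suppose two points of $A$ differ by $(\nu,s)$, so that $\sum_h\nu(h)=0$. Their distance in $\ell^1$ is $S+|s|$, where $S=\sum_{h\neq1}|\nu(h)|$. Since $\sum_h\nu(h)\varphi(g)=0$ and $\varphi(1)=0$, their images under $g$ differ by
\[
\Big(g\nu,\ s+\sum_{h\neq1}\nu(h)\big(\varphi(gh)-\varphi(g)-\varphi(h)\big)\Big).
\]
As $\|g\nu\|_1=S+|\nu(1)|\leq2S$, the images are at distance at most $2S+|s|+\Delta(\varphi)S$. This is the required Lipschitz bound.

Finally, $L^1$ is linearly isometric to $L^1([0,1]\times\N)=L^1([0,1];\ell^1)$. The pointwise action $(g\cdot f)(x)=g\cdot f(x)$ on this space has the same Lipschitz bound and the same values of $\|g\cdot0\|$.
\end{proof}

\section{Quasi-morphisms for acylindrically hyperbolic groups}\label{sec:acyl}

We keep the notation of Section~\ref{sec:prelim}, and assume that the action on $X$ is acylindrical.

\subsection{One-way shortcuts}

Let $P$ be any $G$-invariant set of ordered pairs $(x,y)\in X\times X$ with $d(x,y)\geq2$. We call its elements \emph{shortcuts}. A \emph{chain} from $x$ to $y$ is a finite sequence $x=y_0,\dots,y_q=y$ in $X$, and its \emph{cost} is
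\[
\sum_{i=1}^q d(y_{i-1},y_i)-\#\{i:(y_{i-1},y_i)\in P\}.
\]
Each step costs at least half its length. Let $\rho(x,y)$ be the infimum of the costs of chains from $x$ to $y$. Then $\rho$ is $G$-invariant, satisfies the triangle inequality, and $0\leq\rho\leq d$, but $\rho$ need not be symmetric.

A chain from $x$ to $y$ is \emph{efficient} if it costs at most $\rho(x,y)+1$. A \emph{path} of a chain is obtained by joining consecutive points by geodesics, and is parametrised by length. Inserting a point of the path into the chain raises the cost by at most $1$, since the total length is unchanged and at most one shortcut is lost.

\begin{lemma}\label{lem:shortcuts}
Every path of an efficient chain is a $\lambda$-quasi-geodesic, and
\[
\varphi_P(g)=\rho(go,o)-\rho(o,go)
\]
is a quasi-morphism with defect at most $D=6(1+\kappa+M(0))$.
\end{lemma}

Note that $D$ does not depend on $P$.

\begin{proof}
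Take an efficient chain from $x$ to $y$, and a subpath of length $t$ from $p$ to $p'$. Insert $p$ and $p'$ into the chain. The part between them costs at least $t/2$; replace it by the single step $(p,p')$. This gives
\[
\rho(x,y)\leq(\rho(x,y)+1)+2-t/2+d(p,p').
\]
So $t/2-3\leq d(p,p')\leq t$, which proves the first assertion as $\lambda\geq3$.

If $z$ is within $\kappa$ of a geodesic $[x,y]$, then it is within $\kappa+M(0)$ of a point of this path. Inserting that point and making a detour to $z$, we get
\[
0\leq\rho(x,z)+\rho(z,y)-\rho(x,y)\leq2+2(\kappa+M(0))=D/3.
\]
The same holds with $x$ and $y$ exchanged. Hence the antisymmetric function $\sigma(x,y)=\rho(y,x)-\rho(x,y)$ satisfies
\[
|\sigma(x,y)-\sigma(x,z)-\sigma(z,y)|\leq D/3.
\]
Apply this to the three sides of a triangle with vertices $o,go,gho$, taking $z$ within $\kappa$ of all of them. The terms involving $z$ cancel in the sum, so
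\[
|\varphi_P(g)+\varphi_P(h)-\varphi_P(gh)|=|\sigma(o,go)+\sigma(go,gho)+\sigma(gho,o)|\leq D.\qedhere
\]
\end{proof}

\subsection{Words without long repetitions}

Say that a word $u\in W$ \emph{$r$-matches} a pair $(x,y)\in X\times X$ if some $g\in G$, called a \emph{witness}, satisfies $d(gx,o)\leq r$ and $d(gy,uo)\leq r$. This depends only on the $G$-orbit of the pair. The next lemma is our only use of acylindricity.

\begin{lemma}\label{lem:count}
For every $r\geq0$ there is $C$ such that each pair $(x,y)$ is $r$-matched by at most $C$ words.
\end{lemma}

\begin{proof}
Let $r'=M(r)\geq r$, and let $R,N$ be the acylindricity constants for $2r'$. If $d(x,y)<R$, then at most $B(R+2r)$ words match.

Otherwise, fix $z$ on a geodesic $[x,y]$ with $d(x,z)=R$. If $g$ is a witness for a word $u$, then by the Morse lemma $d(gz,vo)\leq r'$ for some prefix $v$ of $u$. As $d(o,vo)\leq R+2r'$, there are at most $B(R+2r')$ possibilities for $v$ as $u$ and $g$ vary. If two witnesses $g,g'$ give the same $v$, then $g^{-1}g'$ moves both $x$ and $z$ by at most $2r'$. So there are at most $NB(R+2r')$ witnesses in total, and each is a witness for at most $B(r)$ words.
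\end{proof}

\begin{lemma}\label{lem:word}
Fix $r\geq0$ and an integer $k\geq1$. For every large enough $m$ there is a word $w\in W$ of length $n=2km$ such that the points $x_i=w_io$ have the following property. If $0\leq i\leq n-m$, and $j,j'\in\{0,\dots,n\}$ are both at most $i$ or both at least $i+m$, then no $g\in G$ satisfies
\begin{equation}\label{eq:repeat}
d(gx_i,x_j)\leq r\quad\text{and}\quad d(gx_{i+m},x_{j'})\leq r.
\end{equation}
\end{lemma}

\begin{proof}
Choose the letters of $w$ independently and uniformly at random, and fix $i,j,j'$. Let $u$ be the subword formed by the letters in positions $i+1,\dots,i+m$. If \eqref{eq:repeat} holds, then $u$ $r$-matches $(x_j,x_{j'})$, with witness $(gw_i)^{-1}$. The $G$-orbit of $(x_j,x_{j'})$ is determined by the letters in positions $\min(j,j')+1,\dots,\max(j,j')$, and these are independent of $u$. So, by Lemma~\ref{lem:count}, the probability that some $g$ satisfies \eqref{eq:repeat} is at most $C2^{-m}$. The sum over all $i,j,j'$ is at most $(2km+1)^3C2^{-m}$, which is less than $1$ for large $m$.
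\end{proof}

\subsection{Unbounded orbits}

We can now prove the main theorem.

\begin{varthm}[Theorem~\ref{thm:main}.]
Let $G$ be an acylindrically hyperbolic group and let $\epsilon>0$. Then $G$ has affine uniformly $(2+\epsilon)$-Lipschitz actions with unbounded orbits on $\ell^1$ and on $L^1=L^1([0,1])$.
\end{varthm}

\begin{proof}
Fix an integer $k>2D$ and let $r=2M(M(0))$. Take $m$, $n=2km$, $w$ and $x_0,\dots,x_n$ from Lemma~\ref{lem:word}, with $m$ so large that $2m/\lambda-\lambda\geq2$. Let the set $P$ of shortcuts consist of all $G$-translates of the $k$ pairs
\[
(x_0,x_{2m}),\ (x_{2m},x_{4m}),\ \dots,\ (x_{n-2m},x_n).
\]

\noindent{\sc Step 1.} \emph{The outward journey is cheap.}\quad
The chain $x_0,x_{2m},\dots,x_n$ consists of $k$ shortcuts, and by \eqref{eq:additive} its length is at most $d(x_0,x_n)+k/2$. Therefore
\[
\rho(x_0,x_n)\leq d(x_0,x_n)-k/2.
\]

\noindent{\sc Step 2.} \emph{The return journey is not.}\quad
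Suppose that an efficient chain from $x_n$ to $x_0$ uses a shortcut, which we write as $(gx_{i-m},gx_{i+m})$. Let $\gamma$ be a path of this chain; it is a $\lambda$-quasi-geodesic by Lemma~\ref{lem:shortcuts}. By the Morse lemma, $gx_i$ is within $M(0)$ of a point $y$ on the segment $[gx_{i-m},gx_{i+m}]$ of $\gamma$, and $y$ is within $M(0)$ of some $x_j$.

Now use the Morse lemma to compare the part of $\gamma$ before $y$ with $x_n,\dots,x_j$, and the part after $y$ with $x_j,\dots,x_0$. We find indices $j_-\leq j\leq j_+$ with
\[
d(gx_{i-m},x_{j_+})\leq r,\qquad d(gx_i,x_j)\leq r,\qquad d(gx_{i+m},x_{j_-})\leq r.
\]
If $j\geq i$, the first two inequalities contradict Lemma~\ref{lem:word} for the pair $(x_{i-m},x_i)$. If $j\leq i$, the last two contradict it for the pair $(x_i,x_{i+m})$. So efficient chains from $x_n$ to $x_0$ use no shortcuts, and
\[
\rho(x_n,x_0)=d(x_0,x_n).
\]

\noindent{\sc Step 3.} \emph{Conclusion.}\quad
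By Steps 1 and 2, $\varphi_P(w)\geq k/2>D$. By Lemma~\ref{lem:shortcuts},
\[
\varphi_P(w^s)\geq s(\varphi_P(w)-D)\to\infty\quad\text{as }s\to\infty.
\]
Thus $(\epsilon/D)\varphi_P$ is an unbounded quasi-morphism with defect at most $\epsilon$, and Proposition~\ref{prop:action} gives the required actions.
\end{proof}

\section{Proper orbits for hyperbolic groups}\label{sec:proper}

Let $G$ be an infinite hyperbolic group, with word metric $d_G$. Let $E\cong\ell^1$ be the space of summable real $1$-chains on its Cayley graph, on which $G$ acts by linear isometries. Mineyev \cite[Theorem 10]{Min} constructs finitely supported chains $q[x,y]\in E$, for $x,y\in G$, and a constant $T$ such that for all $g,x,y,z\in G$,
\begin{gather*}
\partial q[x,y]=\delta_y-\delta_x,\qquad q[gx,gy]=gq[x,y],\qquad q[y,x]=-q[x,y],\\
\|q[x,y]+q[y,z]+q[z,x]\|\leq T.
\end{gather*}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
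For finite $G$ take the trivial action. Otherwise, choose $\eta>0$ with $\eta T\leq\epsilon$ and put $\varphi(g)=\eta\,q[1,g]$. Then $\varphi(1)=0$ and
\[
\|\varphi(gh)-\varphi(g)-g\varphi(h)\|\leq\epsilon\quad\text{for all }g,h\in G.
\]
Pairing $\partial q[1,g]$ with the $1$-Lipschitz function $d_G(1,\cdot)$ shows that $\|\varphi(g)\|\geq\eta\,d_G(1,g)$.

In the proof of Proposition~\ref{prop:action}, replace $\R$ by $E$ and \eqref{eq:action} by
\[
g\cdot(\mu,t)=\Big(g\mu,\ gt+\sum_{h\in G}\mu(h)\big(\varphi(gh)-g\varphi(h)\big)\Big).
\]
The sums again telescope under composition, so this is an affine action on $\ell^1(G\setminus\{1\})\oplus_1E\cong\ell^1$. A difference $(\nu,s)$ is sent to
\[
\Big(g\nu,\ gs+\sum_{h\neq1}\nu(h)\big(\varphi(gh)-\varphi(g)-g\varphi(h)\big)\Big),
\]
so the action is uniformly $(2+\epsilon)$-Lipschitz as before. We have $\|g\cdot0\|\geq\|\varphi(g)\|\geq\eta\,d_G(1,g)$. Since the action is uniformly Lipschitz and $G$ is finitely generated, it follows that the orbit maps are quasi-isometric embeddings. The passage to $L^1$ is unchanged.
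\end{proof}

\end{document}
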